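\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Working Hypothesis}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Nm}{Nm}

\title[Branching laws for metaplectic $\GL_2$]{A short proof of the branching laws for the metaplectic cover of $\GL_2$}
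\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. We give a short proof of Patel's multiplicity formulas for the restriction of a genuine representation of the metaplectic cover of $\GL_2(E)$ to $\GL_2(F)$ and to its inner form. A direct argument in the Kirillov model replaces the local character expansion and Rodier's theorem on the cover. We also show that the hypothesis on splittings under which the formulas were stated cannot hold for all tori at once. Our proof makes no use of this, and passes through identities that are valid without the hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a quadratic extension of non-Archimedean local fields of characteristic zero, and let $D$ be the quaternion division algebra over $F$. The group $G=\GL_2(E)$ contains $H=\GL_2(F)$, and it contains $D^\times$ once an isomorphism $D\otimes_F E\cong M_2(E)$ is chosen. We write $\sigma'$ for the Jacquet--Langlands transfer to $D^\times$ of a discrete series representation $\sigma$ of $H$, and put
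\[
m(\pi,\sigma)=\dim\Hom_H(\pi,\sigma),\qquad m(\pi,\sigma')=\dim\Hom_{D^\times}(\pi,\sigma').
\]
The model for the results below is the following dichotomy.

\begin{theorem}[Prasad \cite{Pra92}]
Let $\pi_1$ and $\pi_2$ be infinite dimensional irreducible admissible representations of $G$ and $H$ whose central characters agree on $F^\times$. Then $m(\pi_1,\pi_2)=1$ if $\pi_2$ is in the principal series, and $m(\pi_1,\pi_2)+m(\pi_1,\pi_2')=1$ if $\pi_2$ is in the discrete series.
\end{theorem}

Patel \cite{Pat17} studied the same question for the metaplectic double cover $\widetilde{\SL}_2(E)\rtimes E^\times$ of $G$, where $x\in E^\times$ gives an element $a(x)$ lying over $\diag(x,1)$. Let $\tilde G$ be the extension of $G$ by $\C^\times$ obtained from this cover, and let $\tilde X$ denote the inverse image of a subgroup $X$. A \emph{genuine} representation is a smooth representation of the double cover on which its kernel $\{\pm1\}$ acts by the sign. We extend it to $\tilde G$ by letting $\C^\times$ act by scalars.

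\begin{theorem}[Patel \cite{Pat14}]
There exist continuous splittings $i:H\to\tilde G$ and $j:D^\times\to\tilde G$.
\end{theorem}

We fix $i$ and $j$, and restrict representations through them. Embed a quadratic extension $L$ of $F$ in both $M_2(F)$ and $D$. We call $i$ and $j$ \emph{compatible on $L$} if there is $g\in\tilde G$ with $j(x)=g\,i(x)g^{-1}$ for all $x\in L^\times$. By the Skolem--Noether theorem the choice of embeddings does not matter. Following a suggestion of Prasad, Patel works with splittings that satisfy the following condition.

\begin{hypothesis}\label{WH}
The splittings $i$ and $j$ are compatible on every quadratic extension of $F$.
\end{hypothesis}

Let $B=AN$ and $\bar B=A\bar N$ be the upper and lower triangular subgroups of $G$, and $Z$ its center. The corresponding subgroups of $H$ are $B(F)$, $A(F)$, and so on. The groups $N$ and $\bar N$ lift uniquely to the double cover, and we identify them with their lifts, which generate $\widetilde{\SL}_2(E)$. For $g,h\in G$ let $\{g,h\}\in\tilde G$ be the commutator of any two lifts. In terms of the Hilbert symbol,
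\begin{equation}\label{comm}
\begin{gathered}
\{\diag(x,y),\diag(x',y')\}=(x,y')_E\,(x',y)_E,\\
\{z,g\}=(z,\det g)_E\qquad(z\in Z,\ g\in G).
\end{gathered}
\end{equation}
Thus $\tilde Z$ is abelian and the center of $\tilde G$ is $\widetilde{Z^2}$. For a genuine character $\omega$ of $\widetilde{Z^2}$, let $\Omega(\omega)$ be the direct sum of the characters of $\tilde Z$ that extend $\omega$, each taken once.

Fix a non-trivial character $\psi$ of $E\cong N$ which is trivial on $F$. We write $W(\pi)=\pi_{N,\psi}$ for the twisted Jacquet module, which is a $\tilde Z$-module. Central characters are denoted by $\omega_\pi$, and $\delta$ is the modulus character of $B(F)$. Induction and Jacquet modules are unnormalized.

\begin{theorem}\label{main}
Let $\pi_1$ be an irreducible admissible genuine representation of $\tilde G$, with Jacquet module $Q=(\pi_1)_N$. Let $\pi_2$ be an infinite dimensional irreducible admissible representation of $H$ such that $\omega_{\pi_1}$ and $\omega_{\pi_2}$ agree on $F^\times\cap E^{\times2}$.
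\begin{enumerate}
\item[(A)] If $\pi_2=\Ind_{B(F)}^H(\chi\delta^{1/2})$ and $\Hom_{A(F)}(Q,\chi\delta^{1/2})=0$, then
\[
m(\pi_1,\pi_2)=\dim\Hom_{Z(F)}(W(\pi_1),\omega_{\pi_2}).
\]
\item[(B)] Suppose that $i$ and $j$ are compatible on $E$. If $\pi_1$ is in the principal series and $\pi_2$ is in the discrete series, then
\[
m(\pi_1,\pi_2)+m(\pi_1,\pi_2')=[E^\times:F^\times E^{\times2}].
\]
\item[(C)] Assume Working Hypothesis \ref{WH}, and let $\pi_2$ be supercuspidal. Let $\pi_1'$ be a genuine representation with central character $\omega_{\pi_1}$ such that $W(\pi_1)\oplus W(\pi_1')\cong\Omega(\omega_{\pi_1})$. Then
\[
m(\pi_1\oplus\pi_1',\pi_2)+m(\pi_1\oplus\pi_1',\pi_2')=[E^\times:F^\times E^{\times2}].
\]
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{Pat17} with fewer assumptions. There the Working Hypothesis is imposed in all three parts, and (B) carries the extra condition $\Hom_H(\Ind_{B(F)}^H\tau,\pi_2)=0$, where $\pi_1$ is induced from $\tau$.

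We keep the outline that Patel took from \cite{Pra92}: the Kirillov model for (A), Mackey theory for (B), and comparison with a principal series representation for (C). The difficult step is the comparison, which is a metaplectic version of a theorem of Casselman and Prasad. Patel's proof, the only one we know, restricts to $\widetilde{\SL}_2(E)$. It then uses the Harish-Chandra--Howe character expansion on that group, the extension to covering groups of the theorem of Rodier and M{\oe}glin--Waldspurger \cite{Pat15}, and uniqueness of Whittaker models \cite{GHPS79}.

We use none of these results, nor the fact that characters of $\tilde G$ are functions. Instead we observe that a vector pushed far out in the Kirillov model is fixed by a large subgroup of $\bar N$, so that an Iwahori subgroup acts on it through $\tilde B$. This gives the comparison by an explicit isomorphism (Theorem \ref{CP}). In the linear case the statement goes back to Casselman \cite{Cas73}. The first step of our proof is Howe's nilpotence argument \cite{How74}, and the idea of reading Whittaker models from characters of small compact subgroups is Rodier's \cite{Rod75}. The Fourier transform computation and the Ext groups in Patel's proofs of (A) and (B) are also avoided. The substantial results that we quote in the proof concern only the linear groups $H$ and $D^\times$. They are Theorem \ref{toric} and the facts in Section \ref{linear}, all of which are used in \cite{Pat17} too.

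The Working Hypothesis calls for a warning. We show in Section \ref{remark} that no pair of splittings is compatible on the unramified quadratic extension of $F$. Taken literally, then, the theorem of \cite{Pat17} and part (C) above are vacuous. Sections \ref{partA}--\ref{partC} do not exploit this. They prove a multiplicity formula valid for arbitrary splittings (Proposition \ref{difference}), and the full hypothesis enters only in the last line, to cancel the error term in \eqref{defect}.

\section{Part A of Theorem \ref{main}}\label{partA}

We use freely the general theory of smooth representations \cite{BZ76}, which applies to finite central covers. In particular Jacquet functors are exact, and a genuine representation of finite length is admissible and has a finite dimensional Jacquet module.

\subsection{The Kirillov model}
Let $\pi$ be a genuine representation and let $\pi(N)$ be the kernel of $\pi\to\pi_N$. For $v\in\pi$ and $x\in E^\times$ let $\xi_v(x)$ be the image of $a(x)v$ in $W(\pi)$. The map $v\mapsto\xi_v$ identifies $\pi(N)$ with the space $\mathcal S(E^\times,W(\pi))$ of locally constant functions of compact support. This is true for every smooth representation of the group $a(E^\times)N$ and every non-trivial $\psi$ \cite[\S8.3]{BH06}. Since $\tilde B=\tilde ZN\,a(E^\times)$, it says that
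\begin{equation}\label{kir}
\pi(N)\cong\ind_{\tilde ZN}^{\tilde B}W(\pi)=\mathcal S(E^\times,W(\pi))
\end{equation}
as $\tilde B$-modules. If $u(y)\in N$ has upper right entry $y$, then
\[
(a(y)\xi)(x)=\xi(xy),\qquad (u(y)\xi)(x)=\psi(xy)\xi(x).
\]

If $W(\pi)=0$, then $N$ acts trivially by \eqref{kir}. So does its conjugate $\bar N$, hence so does $\widetilde{\SL}_2(E)$, and $\pi=0$ because it is genuine. By exactness, the length of any genuine representation $\pi$ is therefore at most $\dim W(\pi)$.

\subsection{Proof of Part A}
Every element of $N(F)$ is a commutator of elements of $A(F)$ and $N(F)$, so $i$ agrees on $N(F)$ with the lift of $N$. Averaging $\xi$ over $u(\Lambda)$, for a fractional ideal $\Lambda$ of $F$, multiplies it by the characteristic function of $\{x:\psi(x\Lambda)=1\}$. As $\Lambda$ grows, these closed sets decrease to $F$. Since $\xi$ has compact support, it dies in the $N(F)$-coinvariants exactly when it vanishes on $F^\times$. Restriction of functions to $A(F)$ thus gives an exact sequence of $A(F)$-modules
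\[
0\to V_0\to V\to Q\to0,\qquad V=(\pi_1)_{N(F)},\quad V_0=\ind_{Z(F)}^{A(F)}W(\pi_1).
\]

Put $\mu=\chi\delta^{1/2}$. As $A(F)$ is abelian and $Q$ is finite dimensional, each of the composition factors $\mu_1,\dots,\mu_k$ of $Q$ is a quotient of $Q$, and so differs from $\mu$. Choose $t_l\in A(F)$ with $\mu_l(t_l)\ne\mu(t_l)$. The element
\[
e=\prod_{l=1}^k\frac{t_l-\mu_l(t_l)}{\mu(t_l)-\mu_l(t_l)}\in\C[A(F)]
\]
maps $V$ into $V_0$ and satisfies $\mu(e)=1$. Hence $\lambda\mapsto\lambda\circ e$ is inverse to the restriction map $\Hom_{A(F)}(V,\mu)\to\Hom_{A(F)}(V_0,\mu)$. By Frobenius reciprocity the first space is $\Hom_H(\pi_1,\pi_2)$ and the second is $\Hom_{Z(F)}(W(\pi_1),\omega_{\pi_2})$. \qed

\section{Part B of Theorem \ref{main}}

Let $P=\Ind_{\tilde B}^{\tilde G}\tau$, where $\tau$ is an irreducible genuine representation of $\tilde A$. We do not need $P$ to be irreducible. Every genuine character $\omega$ of $\widetilde{Z^2}$ occurs as $\omega_P$: extend it trivially across $a(E^{\times2})$ to $\widetilde{A^2}$, which is central of finite index in $\tilde A$, and let $\tau$ be a constituent of the induced representation. The following lemma is well known; see \cite{GPS80}.

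\begin{lemma}\label{omega}
As $\tilde Z$-modules, $W(P)\cong\tau\cong\Omega(\omega_P)$.
\end{lemma}

\begin{proof}
The closed Bruhat cell contributes nothing to $W(P)$. The open cell contributes $\tau$, with its own action of $\tilde Z$, since $\tilde Z$ commutes with $\widetilde{\SL}_2(E)$. By \eqref{comm}, $\tilde A$ permutes the $[E^\times:E^{\times2}]$ characters in $\Omega(\omega_P)$ transitively, so all of them occur in $\tau$. Finally $\dim\tau\le[E^\times:E^{\times2}]$, because this is the index in $\tilde A$ of the abelian subgroup $\widetilde{ZA^2}$.
\end{proof}

Embed $E^\times$ in $H$, and choose $g\in\tilde G$ such that $g\,i(x)g^{-1}$ lies over $\diag(x,\bar x)$ for $x\in E^\times$. Put $\tau_E(x)=\tau(g\,i(x)g^{-1})$. This is a direct sum of characters, since $E^{\times2}$ acts by scalars. The orbits of $H$ on $\mathbb P^1(E)$ are $\mathbb P^1(F)$ and its complement $E^\times\backslash H$, so there is an exact sequence
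\begin{equation}\label{mackey}
0\to P_0\to P\to R\to0,\qquad P_0=\ind_{E^\times}^H\tau_E,\quad R=\Ind_{B(F)}^H\tau.
\end{equation}

\begin{lemma}\label{open}
For every discrete series representation $\sigma$ of $H$, we have $m(P,\sigma)=m(P_0,\sigma)$.
\end{lemma}

\begin{proof}
The group $Z(F)$ acts semisimply, so we may replace the terms of \eqref{mackey} by their $\omega_\sigma$-eigenspaces. A supercuspidal $\sigma$ is injective among representations with its central character, and is not a quotient of $R$. This settles the supercuspidal case.

Otherwise we may twist so that $\sigma$ is the Steinberg representation $\St$ of $\PGL_2(F)$. Let $C_0$ and $C_1$ be the stabilizers of the standard vertex and edge of the tree of this group. Let $w\in C_1$ reverse the edge, and let $\epsilon$ be the orientation character of $C_1$. Recall that $\St$ is self-dual and is the cokernel of the coboundary map $\ind_{C_0}1\to\ind_{C_1}\epsilon$ on finitely supported cochains \cite{BS76}. For any smooth $V$, the space $\Hom(V,\St)=\Hom(\St,V^\vee)$ is therefore dual to the cokernel of
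\[
\partial_V=1-w:\ V^{C_0}\longrightarrow V^{C_1,\epsilon}.
\]
As $C_0$ and $w$ generate $\PGL_2(F)$, a vector in $\ker\partial_P$ is fixed by $\SL_2(F)$. It is also fixed by open subgroups of $N$ and $\bar N$, hence, after conjugating by the diagonal torus of $\SL_2(F)$, by $N$ and $\bar N$. Since $P$ is genuine, $\ker\partial_P=0$. The snake lemma gives
\[
0\to\ker\partial_R\to\coker\partial_{P_0}\to\coker\partial_P\to\coker\partial_R\to0.
\]
Both $C_0$ and $C_1$ are transitive on $\mathbb P^1(F)$, with the same stabilizer $B(\OO_F)$, on which $\epsilon$ is trivial. So the source and target of $\partial_R$ have the same finite dimension. The same is then true of its kernel and cokernel, and the lemma follows.
\end{proof}

We need the classical dichotomy for tori \cite{Tun83,Wal91}, in the form recorded in \cite[Remark 2.9]{Pra92}.

\begin{theorem}\label{toric}
Let $\sigma$ be a discrete series representation of $H$. A character of $E^\times$ that extends $\omega_\sigma$ occurs in exactly one of $\sigma$ and $\sigma'$, and occurs there once.
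\end{theorem}

\begin{proof}[Proof of Part B]
The group $D^\times$ is transitive on $\mathbb P^1(E)$ with stabilizer $E^\times$. Since $i$ and $j$ are compatible on $E$, we get $P|_{D^\times}\cong\ind_{E^\times}^{D^\times}\tau_E$, with the same $\tau_E$ as in \eqref{mackey}. By Lemma \ref{open}, Frobenius reciprocity and Theorem \ref{toric}, the sum $m(P,\pi_2)+m(P,\pi_2')$ is the multiplicity of $\omega_{\pi_2}$ in $\tau_E|_{F^\times}$.

Conjugation by $g$ permutes the characters in $\Omega(\omega_P)$. By Lemma \ref{omega}, we are therefore counting the characters of $\tilde Z$ that extend both $\omega_P$ and $\omega_{\pi_2}$. These two characters agree where both are defined, so the count is $[\tilde Z:i(F^\times)\widetilde{Z^2}]=[E^\times:F^\times E^{\times2}]$.
\end{proof}

\section{The theorem of Casselman and Prasad}

Let $\OO$ be the ring of integers of $E$, with maximal ideal $\p=\varpi\OO$. Put $K=\GL_2(\OO)$, $K_n=1+M_2(\p^n)$ and $\K=\widetilde{ZK}$. The double cover splits over a small open subgroup, and two splittings of it over any group agree on squares. For large $n$ we may thus regard $K_n$ as a normal subgroup of $\K$, in agreement with the lifts of $N$, $\bar N$ and $\diag(E^\times,1)$.

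\begin{theorem}\label{CP}
Let $\Pi_1$ and $\Pi_2$ be genuine representations such that the $\tilde Z$-modules $W(\Pi_1)$ and $W(\Pi_2)$ are isomorphic and finite dimensional. Then for all large $r$,
\[
\Pi_1/\Pi_1^{K_r}\cong\Pi_2/\Pi_2^{K_r}\quad\text{as $\K$-modules.}
\]
\end{theorem}

\begin{proof}
Changing $\psi$ twists both $W(\Pi_1)$ and $W(\Pi_2)$ by the same character. So in this proof we may take $\psi$ to be any character that is trivial on $\p$ but not on $\OO$.

Let $\Pi$ be either representation. It has finite length, by Section \ref{partA}. In the model \eqref{kir}, let $S_n\subset\Pi(N)$ be the finite dimensional space of functions that are constant on $\varpi^{-n}\OO^\times$ and zero elsewhere. Thus $S_n=t^nS_0$, where $t=a(\varpi)$. Take $r\ge1$ so large that $\Pi^{K_r}$ generates $\Pi$ and contains $S_0$, and that $A\cap K_r\subset A^2$. Then
\begin{equation}\label{fixed}
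t^n\,\Pi^{K_r}\ \text{ is fixed by }A\cap K_r\text{ and by }\bar N(\p^{r-n})\qquad(n\ge0).
\end{equation}
For $n\ge r$, the characters of $K_n/K_{n+1}$ are
\[
\psi_X(1+\varpi^nY)=\psi(\tr XY),\qquad X\in M_2(\OO/\p).
\]
Note that $\psi_X$ is trivial on $\bar B\cap K_n$ exactly when $X$ is strictly lower triangular. Let $\Pi[n]$ be the sum of the $\psi_X$-eigenspaces in $\Pi$ with $X\ne0$. Then $\Pi=\Pi^{K_r}\oplus\bigoplus_{n\ge r}\Pi[n]$, and it suffices to prove that $\Pi_1[n]\cong\Pi_2[n]$.

\emph{Step 1: reduction to an Iwahori subgroup.} By the Cartan decomposition $\tilde G=\bigcup_{l\ge0}\K t^l\K$ and \eqref{fixed}, $\Pi$ is spanned by $\K$-translates of vectors fixed by $\bar B\cap K_r$. If $\psi_X$ occurs in $\Pi$, one of these translates has non-zero projection to its eigenspace. So $\psi_X$ is trivial on a $K$-conjugate of $\bar B\cap K_n$, and $X$ is nilpotent. Sorting the non-zero nilpotent matrices by their kernels, we obtain
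\[
\Pi[n]\cong\Ind_\I^\K\Pi[n]^+,\qquad \Pi[n]^+=\Pi[n]^{\bar B\cap K_n}.
\]
Here $\I=\widetilde{ZI}$, where $I\subset K$ consists of the matrices that are lower triangular modulo $\p$.

\emph{Step 2: $S_n$ generates the $\I$-module $\Pi[n]^+$.} A vector of $S_n$ is fixed by $u(\p^{n+1})$ and has average zero over $u(\p^n)$. By \eqref{fixed} it is also fixed by $\bar B\cap K_n$. Hence $S_n\subset\Pi[n]^+$.

Conversely, let $v\in\Pi[n]^+$. It is fixed by $u(\p^{n+1})$ and has average zero over $u(\p^n)$, so $v\in\Pi(N)$ and $\xi_v$ is supported on $\varpi^{-n}\OO^\times$. It is fixed by $a(1+\p^n)$, so $\xi_v$ is invariant under translation by $\OO$. The characters of the finite group $\p^{-n}/\OO$ are $x\mapsto\psi(xy)$ with $y\in\p$. Expanding $\xi_v$ in these characters shows that $v$ lies in the span of $u(\p)S_n$, and $u(\p)\subset\I$.

\emph{Step 3: comparison.} By \eqref{kir}, an isomorphism $W(\Pi_1)\to W(\Pi_2)$ induces a $\tilde B$-isomorphism $T:\Pi_1(N)\to\Pi_2(N)$ which matches the two spaces $S_n$. Any $g\in\I$ can be written as $b\bar u$ with $b\in\tilde B$ and $\bar u\in\bar N(\OO)$. By \eqref{fixed}, $\bar u$ fixes $S_n$ in both representations. Hence for $v\in S_n$,
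\[
T(gv)=T(bv)=bT(v)=gT(v).
\]
By Step 2, $T$ restricts to an $\I$-isomorphism $\Pi_1[n]^+\to\Pi_2[n]^+$. Now apply Step 1.
\end{proof}

\begin{corollary}\label{theta}
In the situation of Theorem \ref{CP}, there is a class function $\theta$ on $\tilde G$ which vanishes outside the conjugates of $\K$ and satisfies
\[
\theta(k)=\tr(k\mid\Pi_1^{K_r})-\tr(k\mid\Pi_2^{K_r})\qquad(k\in\K).
\]
\end{corollary}

\begin{proof}
We must show that the right side takes the same value at $k$ and $gkg^{-1}$ when both lie in $\K$. For an open subgroup $J\subset K_r$, the averaging operator $e_J$ has finite rank. By the theorem, the right side equals $\tr(ke_J\mid\Pi_1)-\tr(ke_J\mid\Pi_2)$ for every such $J$. Choose $J$ with $gJg^{-1}\subset K_r$, and conjugate both operators by $g$.
\end{proof}

\section{Part C of Theorem \ref{main}}\label{partC}

We treat the two subgroups together. Let $\pi_2$ be supercuspidal, and let $(\Gamma,s,\sigma)$ stand for either $(H,i,\pi_2)$ or $(D^\times,j,\pi_2')$. Compact groups carry their Haar measures of total mass one.

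\subsection{The Weyl integration formula}\label{linear}
We can write $\sigma=\ind_C^\Gamma\rho=\Ind_C^\Gamma\rho$, where $C\supset F^\times$ is open and compact modulo $F^\times$, and $\rho$ is irreducible and finite dimensional. For $H$ this is Kutzko's theorem \cite{Kut78}, \cite[\S15]{BH06}. For $D^\times$ take $C=D^\times$.

Extend $\tr\rho$ by zero to $\Gamma$; it is a sum of matrix coefficients of $\sigma$. By Harish-Chandra \cite{HC70} (see also \cite[\S7]{JL70}), its orbital integral vanishes at regular split elements and equals the character $\Theta_\sigma$ at regular elliptic elements. Here the measure on $\Gamma/F^{\times2}$ extends that of $C/F^{\times2}$. Now let $\phi$ be a class function on $\Gamma$ which is locally constant on $C$ and transforms under $F^{\times2}$ by $\omega_\sigma$. The Weyl integration formula gives
\begin{equation}\label{weyl}
\int_{C/F^{\times2}}\phi(c)\tr\rho(c^{-1})\,dc=\langle\phi,\Theta_\sigma\rangle,
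\end{equation}
where
\[
\langle\phi,\Theta\rangle=\frac12\sum_L\int_{L^\times/F^{\times2}}\left|\frac{(x-\bar x)^2}{x\bar x}\right|_F\phi(x)\,\Theta(x^{-1})\,dx
\]
and $L$ runs over the quadratic extensions of $F$. Finally, $\Theta_{\pi_2'}=-\Theta_{\pi_2}$ on each $L^\times\setminus F^\times$ \cite[Proposition 15.5]{JL70}.

\subsection{Proof of Part C}
The next result requires no relation between $i$ and $j$.

\begin{proposition}\label{difference}
Let $\Pi_1,\Pi_2$ and $\theta$ be as in Corollary \ref{theta}. Suppose that $s(F^{\times2})$ acts on both representations by $\omega_\sigma$, and that $m(\Pi_2,\sigma)$ is finite. Then
\[
m(\Pi_1,\sigma)=m(\Pi_2,\sigma)+\langle\theta\circ s,\Theta_\sigma\rangle.
\]
\end{proposition}

\begin{proof}
Let $\eta(g)=(-1)^{\mathrm{val}_E(\det g)}$ and $C^+=C\cap\ker\eta$. By \eqref{comm}, $\eta=\{z,\cdot\}$ for some $z\in Z$, so $\Pi\otimes\eta\cong\Pi$ for every genuine $\Pi$. Frobenius reciprocity therefore gives
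\[
m(\Pi,\sigma)=\dim\Hom_C(\Pi,\rho)=\frac{\dim\Hom_{C^+}(\Pi,\rho)}{[C:C^+]}.
\]
The group $C^+$ acts on the tree of $G$ with bounded orbits and without inversions, so it fixes a vertex. Thus $s(C^+)$ lies in a conjugate of $\K$. By Theorem \ref{CP}, as $C^+$-modules $\Pi_1\cong X\oplus\Phi_1$ and $\Pi_2\cong X\oplus\Phi_2$, where $\Phi_1$ and $\Phi_2$ are finite dimensional and $\Phi_1-\Phi_2$ has character $\theta\circ s$. Schur orthogonality gives
\[
m(\Pi_1,\sigma)-m(\Pi_2,\sigma)=\frac1{[C:C^+]}\int_{C^+/F^{\times2}}\theta(s(c))\tr\rho(c^{-1})\,dc.
\]
Since $\theta$ vanishes outside $\ker\eta$, this is the left side of \eqref{weyl} for $\phi=\theta\circ s$.
\end{proof}

Let $\pi_1$ and $\pi_1'$ be as in (C), but assume for now only that $i$ and $j$ are compatible on $E$. They then coincide on $F^{\times2}$, whose lifts are central. Put $\Pi_1=\pi_1\oplus\pi_1'$, and let $\Pi_2=P$ be a principal series representation with the same central character. Lemma \ref{omega} gives $W(\Pi_1)\cong W(\Pi_2)$. Adding the two cases of Proposition \ref{difference} and applying Part B to $P$, we obtain
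\begin{equation}\label{defect}
m(\Pi_1,\pi_2)+m(\Pi_1,\pi_2')=[E^\times:F^\times E^{\times2}]+\langle\theta\circ i-\theta\circ j,\Theta_{\pi_2}\rangle.
\end{equation}
Under the Working Hypothesis, $\theta\circ i=\theta\circ j$ on every $L^\times$, because $\theta$ is a class function. This proves (C) and completes the proof of Theorem \ref{main}. \qed

\section{A remark on the working hypothesis}\label{remark}

Whether splittings satisfying the Working Hypothesis exist is a question of Prasad, left open in \cite{Pat14}. Since $-1$ is a norm from the unramified quadratic extension of $F$, the first part of the following proposition answers it in the negative.

\begin{proposition}
\begin{enumerate}
\item If $-1$ is a norm from $L$, then no pair of splittings is compatible on $L$.
\item If $-1$ is not a norm from $E$, then for every $i$ there is a $j$ compatible with it on $E$.
\end{enumerate}
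\end{proposition}

\begin{proof}
Write $E=F(\sqrt d)$ and $L=F(\alpha)\subset M_2(F)$ with $\alpha^2=c\in F^\times$. Let $\beta\in H$ be an involution that acts on $L$ by $x\mapsto\bar x$. Put $M=L\otimes_FE\subset M_2(E)$. For $x,y\in M^\times$ we have
\begin{equation}\label{KP}
\{x,y\}=(x,y)_M\,(\det x,\det y)_E.
\end{equation}
When $M$ is a field this is \cite[Proposition 0.1.5]{KP84}, quoted in this form in \cite[\S3]{PP17}. When $M\cong E\times E$, and $(\cdot,\cdot)_M$ is the product of the two symbols, it is \eqref{comm}. We also use the rule $(x,y)_{k'}=(\Nm_{k'/k}x,y)_k$ for $y\in k^\times$. In particular $(\cdot,\cdot)_E$ is trivial on $F^\times\times F^\times$.

Since neither $c$ nor $d$ is a square, there is $b\in F^\times$ with $(b,cd)_F=1$ and $(b,c)_F=-1$. Write $b=b_0^2-cd\,b_1^2$ with $b_0,b_1\in F$, and put $\gamma=b_0+b_1\sqrt d\,\alpha\in M$. Then
\[
(\gamma\beta)^2=\det\gamma=\Nm_{M/L}\gamma=b.
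\]
So $L\oplus L\gamma\beta$ is the quaternion algebra $(c,b)$, which is a division algebra. Conjugating $D$ in $M_2(E)$ does not affect compatibility, so we may take $D$ to be this algebra.

For $x\in L^\times$, the element $x/\bar x$ is the commutator of $x$ and $\beta$ in $H$, and of $x$ and $\gamma\beta$ in $D^\times$. Whatever the splittings, we thus have $i(x/\bar x)=\{x,\beta\}$ and
\[
j(x/\bar x)=\{x,\gamma\beta\}=\{\gamma,\bar x^{-1}\}\{x,\beta\}.
\]
By \eqref{KP}, $\{\gamma,\bar x^{-1}\}=(\gamma,\bar x)_M=(b,\bar x)_L=(b,x\bar x)_F$. Hence
\begin{equation}\label{ratio}
j(x/\bar x)=(b,x\bar x)_F\;i(x/\bar x).
\end{equation}

(1) Let $y\in L$ have norm $-1$, and put $x=\alpha y$. Then $x/\bar x=y^2$ and $x\bar x=c$, so \eqref{ratio} says that $j(y)^2$ and $i(y)^2$ differ by the element $-1$ of $\C^\times$. Suppose that $j=g\,i\,g^{-1}$ on $L^\times$. Then the image of $g$ in $G$ centralizes $L$, so it lies in $M^\times$. By \eqref{KP} we get $j(y)=\pm i(y)$ and so $j(y)^2=i(y)^2$, a contradiction.

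(2) Here $L\cong E$, so we may take $c=d$ and $b=-1$. For $x\in E^\times$,
\[
(-1,x\bar x)_F=(-d,x\bar x)_F=(\sqrt d,x/\bar x)_E.
\]
By \eqref{ratio} and Hilbert's Theorem 90, there is a character $\nu$ of $F^\times$ with $j(x)=\nu(x\bar x)(\sqrt d,x)_E\,i(x)$. Replace $j$ by its twist by $\nu^{-1}\circ\det$. Then \eqref{comm} gives $j(x)=g\,i(x)g^{-1}$, where $g$ lies over $\diag(1,\sqrt d)$ in a basis in which $x$ acts as $\diag(x,\bar x)$.
\end{proof}

Thus Part A, Theorem \ref{CP} and Proposition \ref{difference} apply to every $E/F$ and to all splittings. The hypothesis of Part B and of \eqref{defect} can be met exactly when $-1$ is not a norm from $E$. The hypothesis of Part C is never met, and \eqref{defect} is the formula to use in its place. We have not determined when its last term vanishes.

\end{document}
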